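\documentclass[11pt]{amsart}

\usepackage[sc]{mathpazo}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Fdeg}{Fdeg}

\title{A short proof of Collari's combinatorial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Collari's combinatorial bound on the $c$-invariants, of his Bennequin-type inequality, and of the resulting bound on the Rasmussen-Beliakova-Wehrli invariant. The main step is the expansion of a single tensor product, one term of which is the $\beta$-cycle while all the others are boundaries. The same expansion yields a common refinement of Collari's bound and the Kawamura-Lobb bound.
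\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivations and statement of results}

The Bar-Natan complex of an oriented link diagram is a complex of modules over a polynomial ring $R[U]$, and it contains two distinguished cycles $\beta$ and $\overline{\beta}$. The $c$-invariants $c_R$ and $\overline{c}_R$ record how many times their homology classes can be divided by $U$. Collari introduced them in \cite{Collari17}, and showed that on closed braids they are invariants of transverse links which determine whether Plamenevskaya's class (\cite{Plamenevskaya06}) vanishes. In \cite{Collari19} he bounded them from below using the Seifert graph, and from above using the $s$-invariant. The purpose of this note is to simplify the proofs of these results.

We use the notation of \cite{Collari19}. Let $D$ be an oriented link diagram, with writhe $w(D)$ and with $V(D)$ Seifert circles. These circles are the vertices of the \emph{simplified Seifert graph} $\Gamma(D)$, in which two circles are joined by one edge whenever they share a crossing. An edge is \emph{negative} (resp.\ \emph{positive}) if all the crossings shared by its ends are. A vertex is \emph{negative} (resp.\ \emph{positive}) if all its edges are, and is \emph{neutral} if it is neither; an isolated vertex is thus both positive and negative. We write
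\begin{enumerate}
\item $V_-(D)$ for the number of negative vertices;
\item $\ell_-(D)$ for the number of components of $\Gamma(D)$ all of whose vertices are negative;
\item $\delta_-(D)=1$ if some negative edge has two neutral ends, and $\delta_-(D)=0$ if none does.
\end{enumerate}
We often omit $D$ from the notation. The following are Theorems 1, 2 and 3 of \cite{Collari19}, in their general form for arbitrary diagrams.

\begin{theorem}[Collari]\label{thm:c}
For every oriented link diagram $D$ and every commutative unital ring $R$,
\[ c_R(D),\ \overline{c}_R(D)\ \geq\ V_-(D)-\ell_-(D)+\delta_-(D). \]
\end{theorem}

\begin{theorem}[Collari]\label{thm:bennequin}
If $D$ is a diagram of the oriented link $L$ and $\F$ is a field, then
\[ s(L;\F)\geq w(D)-V(D)+2c_{\F}(D)+1. \]
In particular, $s(L;\F)\geq sl(T)+2c_{\F}(T)+1$ for every transverse representative $T$ of $L$. The same holds with $\overline{c}_{\F}$ in place of $c_{\F}$.
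\end{theorem}

\begin{theorem}[Collari]\label{thm:s}
If $D$ is a diagram of the oriented link $L$ and $\F$ is a field, then
\begin{equation}\label{eq:Cbound}
s(L;\F)\geq w(D)-V(D)+2V_-(D)-2\ell_-(D)+2\delta_-(D)+1.
\end{equation}
Equality holds when all the crossings of $D$ have the same sign.
\end{theorem}

Most of the work in \cite{Collari19} goes into Theorem \ref{thm:c}. There the factors of $U$ are extracted one negative circle at a time. This calls for intermediate cycles indexed by sub-graphs of $\Gamma(D)$, and for an order in which every step is possible. The order is built from spanning trees with suitably chosen roots. A second computation of the differential then produces the term $\delta_-$.

We extract the factors all at once. The cycle $\beta$ is a colouring of the Seifert circles by two colours whose difference is $U$. Set aside one circle in each entirely negative component of $\Gamma(D)$. Switching the colours on \emph{any} non-empty set of the remaining negative circles turns $\beta$ into a boundary. So $\beta$ is homologous to the alternating sum over all these sets, the empty one included, and that sum factors as a product of differences of colours. There are no trees, no order and no induction. The lemma which recognises the boundaries also gives the term $\delta_-$, when it is read modulo $U$. Finally, the equality in Theorem \ref{thm:s}, which \cite{Collari19} deduces from Lobb's upper bound (\cite{Lobb11}), follows here from a substitution in a polynomial ring.

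Several ingredients come from earlier work. The chain used to prove Lemma \ref{lem:boundary} is the one with which Plamenevskaya showed that her class vanishes on stabilisations (\cite[Theorem 3]{Plamenevskaya06}). Collari uses it too, and the effect of switching one colour, as well as the cycle $y$ in Equation \eqref{eq:expansion}, already appear in \cite[Subsection 5.2]{Collari19}. Before that, Abe (\cite{Abe12}) proved the sharper slice-Bennequin inequality for knots by exhibiting representatives of the canonical class in Lee's complex. For almost-positive diagrams, the term $\delta_-$ in \eqref{eq:Cbound} goes back to Tagami and Abe-Tagami (\cite{Tagami14,AbeTagami17}). Sano (\cite{Sano20}) studied the divisibility of $[\beta]$ modulo torsion. Since that divisibility is at least $c_R$, lower bounds on it do not by themselves imply Theorem \ref{thm:c}.

In Subsection \ref{sec:comparisons} we switch whole groups of circles instead of single ones. This gives a bound which contains both \eqref{eq:Cbound} and the Kawamura-Lobb bound. That subsection is not needed for Theorems \ref{thm:c}--\ref{thm:s}.

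\section{Deformations of Khovanov homology}

We recall the constructions of \cite{Khovanov00,Lee05,BarNatan05}. Let $R$ be a commutative unital ring, and let $A=R[U][X]/(X^2-UX)$, with the $R[U]$-linear co-multiplication
\[ \Delta(1)=X\otimes 1+1\otimes X-U\cdot 1\otimes 1,\qquad \Delta(X)=X\otimes X. \]
We call $x_\circ=X$ and $x_\bullet=X-U$ the two \emph{colours}. They satisfy
\begin{equation}\label{eq:colours}
x_\circ x_\bullet=0,\qquad \Delta(x_\circ)=x_\circ\otimes x_\circ,\qquad \Delta(x_\bullet)=x_\bullet\otimes x_\bullet,\qquad x_\circ-x_\bullet=U.
\end{equation}

Let $D$ have $n_+$ positive and $n_-$ negative crossings. The \emph{Bar-Natan complex} $C(D)$ has one summand for each resolution $r$ of $D$, namely the tensor product over $R[U]$ of one copy of $A$ for each circle of $r$. This summand has homological degree $|r|-n_-$, where $|r|$ is the number of $1$-resolved crossings. An elementary tensor is called an \emph{enhanced state}, and its factors are the \emph{labels} of the circles. The differential of an enhanced state has one term, with a sign, for each $0$-resolved crossing. This term is obtained by passing to the $1$-resolution, multiplying the labels if two circles merge, and applying $\Delta$ if a circle splits.

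The enhanced states with labels in $\{1,X\}$ are called \emph{states}, and form an $R[U]$-basis. The \emph{quantum degree} of a state is
\[ \#\{\text{labels }1\}-\#\{\text{labels }X\}+|r|+n_+-2n_-. \]
Multiplication by $U$ lowers the quantum degree by $2$, and the differential preserves it. We write $z\sim z'$ if $z-z'$ is a boundary.

Setting $U=1$ gives the \emph{twisted Lee complex} $C(D)/(U-1)C(D)$; we denote the projection by $\pi$. This complex is filtered, $\mathscr{F}_j$ being the span of the states of quantum degree at least $j$. Since $U$ has negative degree, $\pi$ sends a homogeneous chain of quantum degree $j$ into $\mathscr{F}_j$.

\begin{remark}\label{rem:conjugation}
The ring involution of $A$ given by $X\mapsto X-U$ and $U\mapsto -U$ exchanges the colours. It commutes with $\Delta$, as one checks on $1$ and $X$. Hence it induces a degree-preserving chain map $z\mapsto\overline{z}$ of $C(D)$, called \emph{conjugation}, with $\overline{Uz}=-U\overline{z}$ and $\overline{z}\equiv z$ modulo $U$. See \cite{KhovanovSano25} for symmetries of this kind. We use this chain map only in Remark \ref{rem:mean} and Subsection \ref{sec:comparisons}.
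\end{remark}

\section{The $\beta$-, $c$- and $s$-invariants}

The \emph{oriented resolution} is obtained by $0$-resolving the positive crossings and $1$-resolving the negative ones. Its circles are the Seifert circles. For each of them, say $v$, count the Seifert circles which surround $v$, and add one if $v$ runs clockwise. Put $b_v=x_\circ$ if the result is even and $b_v=x_\bullet$ if it is odd, and let $\overline{b}_v$ be the other colour. We need only one property of this colouring (\cite[Lemma 2.4 and Corollary 2.5]{Rasmussen10}):
\begin{equation}\label{eq:proper}
\text{every crossing joins two Seifert circles of different colours.}
\end{equation}
By \eqref{eq:colours} and \eqref{eq:proper}, the enhanced states
\[ \beta=\bigotimes_v b_v\qquad\text{and}\qquad \overline{\beta}=\bigotimes_v \overline{b}_v \]
are cycles. They have homological degree $0$ and quantum degree $w-V$. One defines
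\[ c_R(D)=\sup\{\,k\geq 0 \mid \beta\sim U^k y \text{ for some } y\in C(D)\,\}, \]
and likewise $\overline{c}_R(D)$ using $\overline{\beta}$. Such a chain $y$ is automatically a cycle, because $U^k\,dy=0$ and $C(D)$ is free over $R[U]$. Thus $c_R(D)$ is the $U$-divisibility of the class $[\beta]$, as in \cite{Collari17,Collari19}. If a transverse link $T$ is presented by a closed braid diagram $D$, then $c_R(T)=c_R(D)$ by definition, and $sl(T)=w(D)-V(D)$.

Now let $R=\F$ be a field. The cycles $\mathbf{v}=\pi(\beta)$ and $\overline{\mathbf{v}}=\pi(\overline{\beta})$ are the canonical generators of the twisted Lee complex associated to the orientation of $D$ and to its reverse. The \emph{filtered degree} $\Fdeg$ of a homology class is the largest $j$ such that the class has a representative in $\mathscr{F}_j$. The \emph{$s$-invariant} of the link $L$ represented by $D$ is
\begin{equation}\label{eq:defs}
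s(L;\F)=\Fdeg[\mathbf{v}]+1=\Fdeg[\overline{\mathbf{v}}]+1.
\end{equation}
This is the standard form of the definition which is valid in every characteristic. If $\operatorname{char}\F\neq2$, it agrees with the mean of $\Fdeg[\mathbf{v}+\overline{\mathbf{v}}]$ and $\Fdeg[\mathbf{v}-\overline{\mathbf{v}}]$; see \cite[Corollary 3.6]{Rasmussen10}, \cite[Subsection 7.1]{BeliakovaWehrli08}, \cite{MTV07} and \cite[Section 2]{Schuetz25}.

Property \eqref{eq:proper} is symmetric in the two colours. So the proofs below, written for $\beta$ and $c_R$, apply word for word to $\overline{\beta}$ and $\overline{c}_R$.

\section{Combinatorial bounds on the $c$- and $s$-invariants}

\subsection{The Bennequin-type inequality}

As in \cite{Collari19}, this is a matter of setting $U=1$.

\begin{proof}[Proof of Theorem \ref{thm:bennequin}]
Suppose that $\beta\sim U^ky$. Taking homogeneous components, we may assume that $y$ has quantum degree $j=w-V+2k$. Then $\mathbf{v}\sim\pi(y)\in\mathscr{F}_j$, so $s(L;\F)\geq j+1$. For the statement about $T$, take $D$ to be a closed braid presenting $T$.
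\end{proof}

\begin{remark}\label{rem:mean}
The inequality does not depend on the agreement between \eqref{eq:defs} and the definition of $s$ as a mean. Indeed, conjugation gives $\overline{\beta}\sim(-U)^k\overline{y}$. So the cycles $\mathbf{v}\pm\overline{\mathbf{v}}$ are homologous, in some order, to $\pi(y+\overline{y})$ and $\pi(y-\overline{y})$. The first lies in $\mathscr{F}_j$, and the second lies in $\mathscr{F}_{j+2}$ because $U$ divides $y-\overline{y}$. The mean of the two filtered degrees is therefore at least $j+1$.
\end{remark}

\subsection{Combinatorial bounds}

We begin with a way to recognise boundaries.

\begin{lemma}\label{lem:boundary}
Let $z=\bigotimes_v z_v$ be an enhanced state on the oriented resolution. Suppose that
\begin{enumerate}
\item[(a)] $z_uz_v=0$ whenever $u$ and $v$ share a positive crossing, and
\item[(b)] the two ends of some negative edge are labelled by the same colour $x$.
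\end{enumerate}
Then $z\sim0$. If \emph{(a)} holds only modulo $U$, then $z\sim Uz'$ for some chain $z'$.
\end{lemma}

\begin{proof}
Pick a crossing $p$ of the edge in (b), and change its resolution from $1$ to $0$. The two ends of the edge merge into one circle. Label this circle by $x$, keep the other labels, and call the result $\theta$. The terms of $d\theta$ come from $p$ and from the positive crossings. The term of $p$ is $\pm z$, since $\Delta(x)=x\otimes x$. As the edge is negative, no positive crossing joins its two ends, so each positive crossing still joins two distinct circles. By (a), its term vanishes (resp.\ vanishes modulo $U$). Hence $d\theta=\pm z$ (resp.\ $d\theta\equiv\pm z$ modulo $U$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c}]
From the set of negative vertices remove one vertex in each of the $\ell_-$ entirely negative components of $\Gamma(D)$. The remaining set $N$ has $V_--\ell_-$ elements, and contains no whole component of $\Gamma(D)$.

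For $S\subseteq N$, let $\beta^S$ be obtained from $\beta$ by switching the colours on $S$. No positive crossing touches $S$, so $\beta^S$ satisfies (a) by \eqref{eq:colours} and \eqref{eq:proper}. If $S\neq\emptyset$, then some edge has exactly one end in $S$, because $S$ contains no whole component. This edge is negative, and by \eqref{eq:proper} its ends have the same colour in $\beta^S$. Thus $\beta^S\sim0$ for all $S\neq\emptyset$, by Lemma \ref{lem:boundary}. Therefore
\begin{equation}\label{eq:expansion}
\beta\ \sim\ \sum_{S\subseteq N}(-1)^{|S|}\beta^S\ =\ \bigotimes_{v\notin N}b_v\otimes\bigotimes_{v\in N}\bigl(b_v-\overline{b}_v\bigr)\ =\ \pm\,U^{V_--\ell_-}\,y,
\end{equation}
where $y$ has label $1$ on $N$ and label $b_v$ on each $v\notin N$. This settles the case $\delta_-=0$.

If $\delta_-=1$, then some negative edge has both ends outside $N$, and so does every positive crossing. Modulo $U$, the chain $y$ is equal to the state with label $1$ on $N$ and label $X$ elsewhere. This state satisfies (b), and it satisfies (a) modulo $U$ because $X^2=UX$. Lemma \ref{lem:boundary} gives $y\sim Uy'$ for some $y'$, which is the missing factor.
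\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:s}]
Theorems \ref{thm:c} and \ref{thm:bennequin} give \eqref{eq:Cbound}. Suppose now that all crossings have the same sign. Then the oriented resolution is the only one in homological degree $0$, and the twisted Lee chain group in that degree is the ring $\F[X_v]/(X_v^2-X_v)$, with one variable for each Seifert circle. The states are the square-free monomials, and a monomial in $m$ variables has quantum degree $w+V-2m$. So
\[ s(L;\F)=w+V-2\mu+1, \]
where $\mu$ is the least degree of a polynomial homologous to $\mathbf{v}$.

If $D$ is positive, there are no chains in homological degree $-1$, and $\mu=V$. Since $V_-=\ell_-$ and $\delta_-=0$, equality holds in \eqref{eq:Cbound}.

If $D$ is negative, then $V_-=V$ and $\delta_-=0$, so we must show that $\mu\geq\ell_-$. Map our ring to $\F[t_1,\dots,t_{\ell_-}]/(t_i^2-t_i)$ as follows: for $v$ in the $i$-th component of $\Gamma(D)$, send $X_v$ to $t_i$ if $b_v=x_\circ$, and to $1-t_i$ if $b_v=x_\bullet$. At a crossing joining $u$ and $v$, both $\Delta(1)=X_u+X_v-1$ and $\Delta(X)=X_uX_v$ are sent to zero, by \eqref{eq:proper}. So the substitution kills all boundaries. It does not raise degrees, and it sends $\mathbf{v}$ to $\pm t_1\cdots t_{\ell_-}$. Hence $\mu\geq\ell_-$.
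\end{proof}

\subsection{Comparisons and examples}\label{sec:comparisons}

Delete the negative edges of $\Gamma(D)$, and call the components of the remaining graph \emph{clusters}. Let $s_+(D)$ be the number of clusters, and let $\kappa(D)$ be the number of components of $\Gamma(D)$. The Kawamura-Lobb bound (\cite{Kawamura15,Lobb11}, see also \cite{CavalloCollari18}) states that
\begin{equation}\label{eq:KL}
s(L;\F)\geq w(D)-V(D)+2s_+(D)-2\kappa(D)+1
\end{equation}
when each connected component of $D$ represents a non-split link. Collari showed that each of \eqref{eq:Cbound} and \eqref{eq:KL} is better than the other on some diagrams. Both are consequences of the next result, in which $e(D)$ is the number of clusters containing both ends of some negative edge.

\begin{theorem}\label{thm:refinement}
For every oriented link diagram $D$ and every commutative unital ring $R$,
\[ c_R(D),\ \overline{c}_R(D)\ \geq\ s_+(D)-\kappa(D)+e(D). \]
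Consequently, if $D$ represents $L$ and $\F$ is a field, then
\begin{equation}\label{eq:refined}
s(L;\F)\geq w(D)-V(D)+2s_+(D)-2\kappa(D)+2e(D)+1.
\end{equation}
\end{theorem}

\begin{proof}
Discard one cluster in each component of $\Gamma(D)$, and let $\mathcal{N}$ be the set of the other $s_+-\kappa$ clusters. Switch the colours of $\beta$ on the union of a non-empty subset of $\mathcal{N}$. The result satisfies (a), because each positive crossing lies within one cluster. It satisfies (b), because some edge has exactly one end in the union, and every edge between different clusters is negative. So it is a boundary. Write $\beta_P=\bigotimes_{v\in P}b_v$ for a cluster $P$. Expanding as in \eqref{eq:expansion}, we obtain
\begin{equation}\label{eq:clusters}
\beta\ \sim\ \bigotimes_{P\notin\mathcal{N}}\beta_P\otimes\bigotimes_{P\in\mathcal{N}}\bigl(\beta_P-\varepsilon_P\overline{\beta}_P\bigr)
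\end{equation}
for any choice of signs $\varepsilon_P$.

Give the oriented smoothing to every crossing between different clusters. This leaves a disjoint union of diagrams $D_P$, one for each cluster. The smoothed crossings are negative, hence $1$-resolved, so $\bigotimes_P C(D_P)$ is a sub-complex of $C(D)$, up to grading shifts and the choice of signs in the differential. Each factor in \eqref{eq:clusters} is a cycle of the corresponding $C(D_P)$, and may therefore be replaced by a homologous one.

Put $e_P=1$ if $P$ contains both ends of a negative edge, and $e_P=0$ otherwise. Then $\beta_P\sim U^{e_P}y_P$ in $C(D_P)$, for some $y_P$. Indeed, if $e_P=1$, then $\beta_P$ is equal modulo $U$ to the state with all labels $X$, and Lemma \ref{lem:boundary} applies to that state. Taking $\varepsilon_P=(-1)^{e_P}$ and using Remark \ref{rem:conjugation}, we find
\[ \beta_P-\varepsilon_P\overline{\beta}_P\ \sim\ U^{e_P}\bigl(y_P-\overline{y}_P\bigr)\ \in\ U^{e_P+1}C(D_P). \]
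The factors in \eqref{eq:clusters} thus supply $|\mathcal{N}|+\sum_Pe_P=s_+-\kappa+e$ powers of $U$. Inequality \eqref{eq:refined} now follows from Theorem \ref{thm:bennequin}.
\end{proof}

Clearly \eqref{eq:refined} implies \eqref{eq:KL}. To compare it with \eqref{eq:Cbound}, observe that the negative vertices are exactly the clusters with one element. Each of the $\kappa-\ell_-$ components which are not entirely negative contains a larger cluster, so $s_+-\kappa\geq V_--\ell_-$. Suppose that a negative edge joins two neutral vertices. If they lie in one cluster, then $e\geq1$. If not, their component contains two of the larger clusters, and the previous inequality is strict. In all cases
\[ s_+-\kappa+e\ \geq\ V_--\ell_-+\delta_-. \]

The bound \eqref{eq:refined} can be better than both of the others at once. Take the pretzel diagram of the unknot whose Seifert graph consists of two vertices joined by three paths, with signs $(+)$, $(+,-,+)$ and $(-,+,-)$; this is the diagram $U(1,1)$ of \cite{Collari19}. It has
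\[ w=1,\quad V=6,\quad V_-=\ell_-=0,\quad \delta_-=1,\quad s_+=2,\quad \kappa=1,\quad e=1. \]
Both \eqref{eq:Cbound} and \eqref{eq:KL} give $s\geq-2$, whereas \eqref{eq:refined} gives the exact value $0$.

\section{Final remarks}

The proof of Theorem \ref{thm:c} uses only the definition of the differential, the identities \eqref{eq:colours} and the property \eqref{eq:proper}. It takes place in the complex of one diagram, with no Reidemeister or cobordism maps and no information on the structure of the homology. This is why it works over any ring, and why torsion plays no part in it. Torsion does matter for Collari's question of whether the inequality in Theorem \ref{thm:bennequin} is always an equality (\cite[Section 6]{Collari19}), and the method of this note does not decide that question.

\end{document}
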